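# Complete caps and covering codes of optimal order over all finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the smallest complete cap in $PG(N,q)$ has size $\Theta(q^{(N-1)/2})$ for every fixed $N\ge 75$, with $q$ ranging over all prime powers. Thus the counting bound is sharp up to a constant in all but finitely many dimensions. For saturating sets we obtain the same order for every $N\ge3$. We also determine, up to an absolute constant, the least length of a $q$-ary linear code of covering radius $R$ and codimension $r\ge14R$, for all $q$ and $R$.

## 1. Introduction

A *cap* is a set of points with no three collinear. It is *complete* if every other point lies on one of its secants. Let $t_2(N,q)$ be the least size of a complete cap in $PG(N,q)$. Counting the points on secants gives
$$t_2(N,q)\ge(\sqrt2-o(1))\,q^{(N-1)/2}.$$
The problem of determining $t_2(N,q)$ goes back to Segre [13].

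Kim and Vu [8] for $N=2$, and Bartoli, Marcugini and Pambianco [1] for $N\ge3$, came within a power of $\log q$ of the counting bound. The best general upper bound is due to Schillewaert and Verstraëte [12]:
$$t_2(N,q)\le(1+o(1))\sqrt{(N+1)\,q^{N-1}\log q}.$$
For growing $q$, the order $q^{(N-1)/2}$ was known in three cases:

- $N$ odd and $q$ even (Segre [13], Pambianco and Storme [10]);
- $N\ge4$ even and $q$ an even square (Bartoli, Giulietti, Marino and Polverino [2]);
- $N\equiv1\pmod4$ (Cossidente, Csajbók, Marino and Pavese [3]).

In particular, for odd $q$ it was not known in any even dimension.

**Theorem A.** *There is an absolute constant $C$ with the following property. If $N\ge75$, or if $N\ge45$ is odd, then*
$$t_2(N,q)\le C\,q^{(N-1)/2}$$
*for every prime power $q\ge q_0(N)$. Hence $t_2(N,q)=\Theta(q^{(N-1)/2})$ for each such $N$.*

In coding terms, Theorem A gives quasi-perfect codes of minimum distance 4, codimension $N+1$ and bounded covering density.

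Let $\ell_q(r,R)$ be the least size of a set $S\subseteq\mathbb F_q^r$ such that every vector is a linear combination of at most $R$ members of $S$. This is the least length of a linear code of codimension $r$ and covering radius at most $R$. For $R=2$, such an $S$ is a *saturating set* of $PG(r-1,q)$. For $r\ge R$, the inequality $\binom{|S|}{R}q^R\ge q^r$ gives
$$\ell_q(r,R)\ge \mathrm e^{-1}R\,q^{(r-R)/R}.$$
Attaining the order $q^{(r-R)/R}$ is Open Problem 2 of [4] and Open Problem 5.0.1 of [6]. It was known when $R\mid r$, and when $q$ is a suitable perfect power, such as an $R$-th power [4, 6]. For general $q$, the best bounds lose a factor $(\log q)^{1/R}$ [5, 12].

**Theorem B.** *There is an absolute constant $C$ such that $\ell_q(r,2)\le C\,q^{(r-2)/2}$ for all $q$ and all $r\ge4$.*

**Theorem C.** *There is an absolute constant $C$ such that $\ell_q(r,R)\le C\,R\,q^{(r-R)/R}$ for all $q$, all $R\ge2$ and all $r\ge14R$.*

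We do not settle the problem for caps in the remaining small dimensions, nor for saturating sets in the plane.

**Method.** There are two obstacles. First, the exponents are fractional, while $\mathbb F_q$ may have no proper subfield. Sections 2–4 replace subfields by small integers and polynomials of low degree, using the pigeonhole argument of Dirichlet and Thue. Unusually short solutions give unbalanced coverings, which we rebalance in extra coordinates at a summable cost.

Second, these coverings contain many collinear points. Sections 5–7 turn them into caps by adding quadratic coordinates, and then complete these caps by random lifting. The use of representations with opposite quadratic characters is related to Giulietti's bicovering arcs [7]. The random lifting is in the spirit of Ruzsa [11].

**Notation.** Write $\mathbb F=\mathbb F_q=\mathbb F_p(t)$, where $q=p^f$ and $p$ is prime. Let $\mathcal P_d$ be the space of polynomials in $\mathbb F_p[T]$ of degree at most $d$, with $\mathcal P_d=0$ for $d<0$. Constants implied by $\ll$ are absolute.

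A *cone* is a subset of an $\mathbb F$-space closed under multiplication by scalars. A *splitting* of an $\mathbb F$-space $W$ is a pair $(A,B)$ of subsets such that
$$\alpha A+\beta B=W\qquad\text{for all }\alpha,\beta\in\mathbb F^*.$$
Cartesian products of splittings are splittings, and the two members of a splitting may be interchanged. If $A$ is a cone and $A+B=W$, then $(A,B)$ is a splitting.

## 2. Covering the plane by translates of lines

Call $(\rho,m)$ *admissible* if $m\ge0$ is an integer and either

- (i) $\rho=2$ and $4^m\le p$, or
- (ii) $\rho=p$ and $2m\le f+1$.

Decreasing $m$ preserves admissibility.

**Lemma 1.** *Let $(\rho,m)$ be admissible. There are cones $A_j$ and sets $B_j$ in $\mathbb F^2$, for $0\le j\le m/2$, such that*
$$\mathbb F^2=\bigcup_j(A_j+B_j),\qquad |A_j|\ll q\rho^{m-2j},\qquad |B_j|\ll q\rho^{j-m}.$$

*Proof.* For $m=0$ take the two axes. Assume $m\ge1$.

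*Case (i).* Write $\mathbb F=\mathbb F_p\oplus G$ as an $\mathbb F_p$-space. Put $h_j=2^{m/2-j}$, and let $L_j\ge1$ be the largest power of 2 not exceeding $p/(2^mh_j^2)$.

Let $A_j$ be the union of the lines $aw_1+bw_2=0$, over coprime integers $a,b$ with $|a|,|b|\le h_j$. Let $D_j$ be the set of $y\in\mathbb Z^2$ of length at most $5L_jh_j$ having a coordinate divisible by $L_j$. Then $|D_j|\ll L_jh_j^2\le p2^{-m}$. Reducing integers modulo $p$, put
$$B_j=\{g^{-1}y+y' : 1\le g<2^{j+1},\ y\in D_j,\ y'\in(G\times0)\cup(0\times G)\}.$$
Here $2^{j+1}<p$, so $g$ is invertible. Both size bounds hold.

Let $w\in\mathbb F^2$ have component $w^0$ in $\mathbb F_p^2$. There are more than $2^m$ integer pairs in $[0,h_0]^2$. By pigeonhole there are integers $g\ge1$, $c$, and coprime $a,b$, with
$$g(aw^0_1+bw^0_2)=c\ \text{ in }\mathbb F_p,\qquad g\max(|a|,|b|)\le h_0,\qquad |c|\le p2^{-m}.$$
Choose $j$ with $h_j/2<\max(|a|,|b|)\le h_j$. Then $0\le j\le m/2$ and $g<2^{j+1}$.

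One of $a,b$ is odd, say $b$. The integer solutions of $ay_1+by_2=c$ with $L_j\mid y_1$ then form a coset of $L_j\mathbb Z(b,-a)$. The real line containing them has distance at most $2|c|/h_j\le4L_jh_j$ from the origin. So one such solution $y$ lies in $D_j$.

Since $(a,b)\not\equiv0\pmod p$, we can choose $y'\in(G\times0)\cup(0\times G)$ so that $ay_1'+by_2'$ is the $G$-component of $aw_1+bw_2$. Then $w-(g^{-1}y+y')\in A_j$.

*Case (ii).* Write $m-1=i_1+i_2$ with $|i_1-i_2|\le1$, and put $d=f-m-1$. Given $w$, consider the $\mathbb F_p$-linear map
$$\mathcal P_{i_1}\times\mathcal P_{i_2}\to\mathbb F/\mathcal P_d(t),\qquad (a,b)\mapsto a(t)w_1+b(t)w_2 .$$
It goes from dimension $m+1$ to dimension $m$. So its kernel contains some $g\cdot(a,b)$ with $g$ monic and $a,b$ coprime. Thus
$$g(t)\big(a(t)w_1+b(t)w_2\big)=c(t)\qquad\text{for some }c\in\mathcal P_d.$$
Let $j$ be maximal with $(a,b)\in\mathcal P_{i_1-j}\times\mathcal P_{i_2-j}$, and put $e_k=i_k-j\ge-1$. Then $\deg g\le j\le m/2<f$, so $g(t)\ne0$. For a given $j$ there are $\ll p^j$ choices of $g$, and $\ll p^{m-2j}$ choices of $(a,b)$ up to scalars. Let $A_j$ be the union of the corresponding lines $a(t)w_1+b(t)w_2=0$.

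Now consider the map
$$\mathcal P_{d-e_1}\times\mathcal P_{d-e_2}\to\mathcal P_d,\qquad y\mapsto ay_1+by_2.$$
Admissibility gives $d-e_k\ge-1$, so the domain has dimension $2d+2-e_1-e_2$. By maximality of $j$, either $\deg a=e_1$ or $\deg b=e_2$. Hence the kernel is $\mathcal P_{\kappa-1}\cdot(b,-a)$, where
$$\kappa=d+1-e_1-e_2=f+1-2m+2j\ge0.$$
The rank is therefore $d+1$, and the map is onto.

One of $a,b$ has nonzero constant term. So one of the subspaces $\{T^\kappa\mid y_1\}$ and $\{T^\kappa\mid y_2\}$ is a complement of the kernel. That subspace has $p^{f-m}$ elements and contains a preimage of $c$. The two subspaces depend only on $j$. Hence the vectors $g(t)^{-1}y(t)$ arising for a given $j$ form a set $B_j$ of size $\ll p^{j+f-m}$, and $w\in A_j+B_j$. ∎

Taking unions over $j$ gives the following.

**Corollary 2.** *If $(\rho,m)$ is admissible, then $\mathbb F^2=A+B$ with $A$ a cone, $|A|\ll q\rho^m$ and $|B|\ll q\rho^{-\lceil m/2\rceil}$.*

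## 3. Proof of Theorem C

**Lemma 3.** *If $(\rho,m)$ is admissible, then $\mathbb F^6=A+B$ with $A$ a cone, $|A|\ll q^3\rho^m$ and $|B|\ll q^3\rho^{-m}$.*

*Proof.* Take $A_j,B_j$ from Lemma 1. Suppose that $\mathbb F^n=A^{(j)}+B^{(j)}$ for each $j$, with $A^{(j)}$ a cone. Then
$$A=\bigcup_jA_j\times A^{(j)},\qquad B=\bigcup_jB_j\times B^{(j)}$$
satisfy $A+B=\mathbb F^{n+2}$, and $A$ is a cone.

First take $(A^{(j)},B^{(j)})$ from Corollary 2 with parameter $2j$. For every admissible $(\rho,m)$, this gives a pair in $\mathbb F^4$ of sizes $\ll(m+1)q^2\rho^{m}$ and $\ll(m+1)q^2\rho^{-m}$.

Now repeat the construction using these four-dimensional pairs, with parameter $\lfloor3j/2\rfloor$. We obtain
$$|A|\ll q^3\rho^m\sum_j(j+1)\rho^{-\lceil j/2\rceil},\qquad |B|\ll q^3\rho^{-m}\sum_j(j+1)\rho^{-\lfloor j/2\rfloor}.$$
Both sums are bounded. ∎

Let $|\varepsilon|\le1/2$, and let $a$ be an integer nearest to $f\varepsilon$. Then $2|a|\le f+1$. Also, $q^\varepsilon p^{-a}$ is within a factor 2 of $2^b$ for some integer $b$ with $4^{|b|}\le p$. Apply Lemma 3 to $(p,|a|)$ and $(2,|b|)$, interchange the two sets where the exponent is negative, and take the product. This gives a splitting $(A,B)$ of $\mathbb F^{12}$ with $|A|\ll q^{6+\varepsilon}$ and $|B|\ll q^{6-\varepsilon}$.

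For $E=\{(1,0),(0,1),(1,1)\}$, every vector of $\mathbb F^2$ is $\alpha x+\beta y$ with $x,y\in E$ and $\alpha\beta\ne0$. So the cones $A_\varepsilon=\mathbb F\cdot(A\times E)$ and $B_\varepsilon=\mathbb F\cdot(B\times E)$ satisfy
$$A_\varepsilon+B_\varepsilon=\mathbb F^{14},\qquad |A_\varepsilon|\ll q^{7+\varepsilon},\qquad|B_\varepsilon|\ll q^{7-\varepsilon}.$$

For $0\le i\le R$ put $r_i=\lfloor ir/R+1/2\rfloor$ and $\varepsilon_i=ir/R-r_i$. Then $\varepsilon_0=\varepsilon_R=0$. Since $r\ge14R$, we can write
$$\mathbb F^r=\bigoplus_{i=1}^R(W_i\oplus U_i),\qquad\dim W_i=14,\qquad\dim U_i=r_i-r_{i-1}-14.$$
Place copies $A_i,B_i$ of $A_{\varepsilon_i},B_{\varepsilon_i}$ in $W_i$, and put $B_0=B_R$. The $R$ cones $B_{i-1}+U_i+A_i$ have sum $\mathbb F^r$. Each has size
$$\ll q^{r_i+\varepsilon_i-r_{i-1}-\varepsilon_{i-1}}=q^{r/R}.$$
Choosing one vector for each projective point of these cones proves Theorem C. ∎

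## 4. Proof of Theorem B

**Proposition 4.** *There is a cone $\Gamma\subseteq\mathbb F^5$ with $\Gamma+\Gamma=\mathbb F^5$ and $|\Gamma|\ll q^{5/2}$.*

This implies Theorem B. For even $r$, use two complementary subspaces of dimension $r/2$. For $r=5+2s$, use the cones $\Gamma\times\mathbb F^s\times0$ and $\Gamma\times0\times\mathbb F^s$.

*Proof.* **Reduction to dimension three.** Say that a pair $(X,Y)$ of subsets of $\mathbb F^3$ *covers* $w$ if $w=\alpha x+\beta y$ for some $x\in X$, $y\in Y$ and $\alpha,\beta\in\mathbb F$. Once an admissible $(\rho,m)$ is assigned to the pair, define its *cost* to be
$$|X|\rho^m+|Y|\rho^{-\lceil m/2\rceil}.$$
We claim that it suffices to find pairs of total cost $\ll\sqrt q$ covering all but a proportion $\ll q^{-1/18}$ of $\mathbb F^3$.

Indeed, take $A,B$ from Corollary 2 for each pair, and let $S\subseteq\mathbb F^5$ be the union of all the sets $X\times A$ and $Y\times B$. Then $|S|\ll q^{3/2}$. If $w$ is covered with $\alpha\beta\ne0$, every vector of $\{w\}\times\mathbb F^2$ is a combination of two members of $S$. At most $q|S|\ll q^{5/2}$ vectors $w$ are covered with $\alpha\beta=0$. So combinations of two members of $S$ miss a proportion $\ll q^{-1/18}$ of $\mathbb F^5$.

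For the union of 91 independent random $GL_5(\mathbb F)$-images of $S$, the expected number of missed vectors is $\ll q^{5-91/18}$. For large $q$, some such union therefore misses nothing, and its scalar multiples form $\Gamma$. For bounded $q$ the proposition is trivial.

If $f$ is even, take $X=\{(1,0)\}\times\mathbb F_{\sqrt q}$, $Y=\{(0,1)\}\times\mathbb F_{\sqrt q}$ and $m=0$. This covers every $w$ whose first two coordinates are independent over $\mathbb F_{\sqrt q}$, which is enough. From now on let $f=2\mu+1$.

**A plane through each vector.** Write $2\mu=i_1+i_2+i_3$, with the $i_k$ differing by at most 1. Put
$$V_d=\mathcal P_{d-i_1}\times\mathcal P_{d-i_2}\times\mathcal P_{d-i_3},\qquad\text{so that}\qquad \dim V_d=\max(0,\,3d+3-2\mu).$$
The *leading vector* $\bar x\in\mathbb F_p^3$ of $x\in V_d$ lists the coefficients of $T^{d-i_k}$ in $x_k$. It vanishes exactly on $V_{d-1}$.

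Fix $w\in\mathbb F^3$. More than $q$ triples $\ell\in\mathcal P_{i_1}\times\mathcal P_{i_2}\times\mathcal P_{i_3}$ have their $T^{i_k}$-coefficients in $\{0,\dots,\lfloor p^{1/3}\rfloor\}$. Subtracting two of them gives a nonzero $\ell$ with $\ell(t)\cdot w=0$. Its $T^{i_k}$-coefficients are the residues of a vector $\lambda\in\mathbb Z^3$ with $|\lambda_k|\le p^{1/3}$. As $i_k<f$, we have $\ell(t)\neq0$.

The module $\{x\in\mathbb F_p[T]^3:\ell\cdot x=0\}$ is a direct summand of rank 2. For any basis $x,y$, the entries of $x\times y$ are coprime, so $\ell=g\,(x\times y)$ for a polynomial $g$. Hence
$$w\in\langle x(t),y(t)\rangle .$$

Choose a basis $x\in V_{d_1}$, $y\in V_{d_2}$ with $d_1\le d_2$ and $d_1+d_2$ minimal. Then $\bar x,\bar y$ are independent, since otherwise subtracting a multiple of $T^{d_2-d_1}x$ from $y$ would lower $d_2$. The $k$-th entry of $x\times y$ has degree at most $d_1+d_2-2\mu+i_k$, and the coefficients in these degrees form the nonzero vector $\bar x\times\bar y$. Therefore
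$$d_1+d_2\le2\mu .$$

If equality holds, then $g$ is constant, $\lambda\not\equiv0\pmod p$, and $\bar x,\bar y$ is a basis of $\lambda^\perp\subset\mathbb F_p^3$. In that case let $u,v$ be a Gauss-reduced basis of the lattice $\{z\in\mathbb Z^3:\lambda\cdot z=0\}$. This lattice has determinant at most $\sqrt3\,p^{1/3}$, so
$$|u|\le|v|,\qquad|u||v|\le2p^{1/3}.$$
The lattice is primitive, so $u,v$ also reduce to a basis of $\lambda^\perp$. As $w$ varies, there are $\ll p^{1/2}$ possible vectors $u$.

We now sort the vectors $w$ into classes and normalize the basis $x,y$ in each class. Each class is covered by the pair $(X,Y)$ consisting of its vectors $x(t)$ and $y(t)$, taken up to scalars.

**Case 1: $d_1=d_2=\mu$.** Classify by the integer $j\ge0$ with
$$2^{-j}p^{1/6}<|u|\le2^{1-j}p^{1/6}.$$
Then $2^{j}\le2p^{1/6}$ and $|v|\le2^{j+1}p^{1/6}$. Some coordinate of $u$ is odd. By adding $su$ to $v$, for some $0\le s<4^j$, we make that coordinate of $v$ divisible by $4^j$. Afterwards $|v|\le2^{j+2}p^{1/6}$. There are thus $\ll8^{-j}p^{1/2}$ possibilities for $u$, and $\ll2^jp^{1/2}$ for $v$.

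Change the basis $x,y$ over $\mathbb F_p$ so that $\bar x=u$ and $\bar y=v$. Since $|V_{\mu-1}|=p^\mu$, we get
$$|X|\ll8^{-j}\sqrt q,\qquad|Y|\ll2^j\sqrt q.$$
Assign $\rho=2$ and $m=\max(0,\lfloor5(j-1)/2\rfloor)$. This is admissible because $4^m\le p^{5/6}$. The cost is $\ll2^{-j/4}\sqrt q$, and these costs sum to $\ll\sqrt q$.

**Case 2: $d_1=\mu-j$ with $j\ge1$.** Regard $y$ as an element of $V_{\mu+j}$, so that now $\bar y=0$ if $d_2<\mu+j$. If $d_2=\mu+j$, we may replace $y$ by $cy+c'T^{2j}x$, where $c,c'\in\mathbb F_p$ and $c\ne0$. This makes $\bar y$ any prescribed vector of $\lambda^\perp$ not proportional to $\bar x$. For each $j$ we form two classes.

- **(a)** Either $d_2<\mu+j$, or $\bar x$ is not proportional to $u$. Arrange $\bar y=0$ or $\bar y=u$, respectively. There are $\ll p^{1/2}$ possibilities for $\bar y$.
- **(b)** $d_2=\mu+j$ and $\bar x$ is proportional to $u$. The cross products of $\lambda$ with the three unit vectors span $\lambda^\perp$, so we can arrange that $\bar y$ is one of them. There are $\ll p^{2/3}$ possibilities for $\bar y$.

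Some entry $x_k$ has nonzero constant term. So each coset of $\mathcal P_{2j-1}x\subseteq V_{\mu+j-1}$ contains exactly one $y$ with $T^{2j}\mid y_k$. Replace $y$ by that representative, which does not change $\bar y$. For given $\bar y$ and $k$, this leaves $|V_{\mu+j-1}|/p^{2j}=p^{\mu+j}$ possibilities. Thus
$$|Y|\ll p^{\mu+j+1/2}\ \text{ in (a)},\qquad|Y|\ll p^{\mu+j+2/3}\ \text{ in (b)}.$$
Counting nonzero elements of $V_{\mu-j}$ up to scalars gives $|X|\ll p^{\mu-3j+2}$ in both classes.

In particular $|X||Y|\ll qp^{5/3-2j}\le qp^{-j/3}$. So each of these classes contains a proportion $\ll p^{-j/3}$ of $\mathbb F^3$. We discard the classes with $3j>\mu$. For them $j>f/6$, so the total proportion discarded is $\ll q^{-1/18}$.

Suppose finally that $3j\le\mu$. In class (b) we have the better bound
$$|X|\ll p^{1/2}|V_{\mu-j-1}|=p^{\mu-3j+1/2}.$$
Put $s=\lfloor(j-1)/3\rfloor$ and $\rho=p$. Assign $m=2j+2s-1$ in (a) and $m=2j+2s+1$ in (b). These are admissible because $m\le3j\le\mu$. In both classes the cost is
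$$\ll\sqrt q\,(p^{1-j+2s}+p^{-s})\ll\sqrt q\,p^{-s}.$$
The sum over $j$ is $\ll\sqrt q$. ∎

## 5. Random lifts of caps

From now on all dimensions are fixed and $q\to\infty$. Constants in $\Omega(\cdot)$ may depend on the dimensions.

Write $\overline W$ for the projective closure of the affine space $W$. Its points have homogeneous coordinates $(\epsilon,w)$, with $\epsilon=0$ at infinity. A cap $C\subset W$ is called

- *affinely complete* if its secants cover $W\setminus C$;
- *full* if its secants cover $\overline W\setminus C$, so that it is complete in $\overline W$;
- *standard* if it is full and $|C|\sim|W|^{1/2}$.

A pair $(C,C^\circ)$ with $C^\circ\subseteq C\subset W$ is *robust* if $C$ is a cap and every point of $\overline W\setminus C$ lies on $\Omega(q)$ secants of $C^\circ$.

We use two probabilistic facts. By Chernoff's inequality, a sum of independent indicators with mean $\Omega(q)$ is at least half its mean, except with probability $\exp(-\Omega(q))$. This permits a union bound over $q^{O(1)}$ events.

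Second, let $P,S\subseteq W$, and let $g$ be a uniformly random affine bijection of $W$. Then
$$\Pr(gP\cap S\ne\emptyset)\ge\frac{\lambda}{1+\lambda},\qquad\text{where }\lambda=\frac{|P||S|}{|W|}.\tag{1}$$
Indeed, by 2-transitivity, $|gP\cap S|$ has mean $\lambda$ and second moment at most $\lambda+\lambda^2$. Now apply Cauchy–Schwarz.

**Lemma 5.** *Let $(C,C^\circ)$ be robust in $W_1$, and let $P$ be a standard cap in $W_2$. For $c\in C^\circ$, let $P_c$ be independent random affine images of $P$. With probability $1-o(1)$ the following hold.*

1. *Every point of $\overline{W_1\oplus W_2}$ that projects to a point of $\overline{W_1}\setminus C$ lies on $\Omega(q)$ secants of $\bigcup_{c\in C^\circ}\{c\}\times P_c$.*
2. *For every choice of affinely complete caps $P_c\subset W_2$, $c\in C\setminus C^\circ$, the set $\bigcup_{c\in C}\{c\}\times P_c$ is a full cap.*

*Proof.* Let $(\epsilon,w_1,w_2)$ be a point as in part 1. There are $\Omega(q)$ disjoint pairs $\{c,c'\}\subseteq C^\circ$ with
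$$(\epsilon,w_1)=\alpha(1,c)+\beta(1,c'),\qquad\alpha\beta\ne0.$$
By (1), the event $w_2\in\alpha P_c+\beta P_{c'}$ has probability at least $1/2-o(1)$. These events are independent, so Chernoff's inequality gives part 1.

Three collinear points of $W_1\oplus W_2$ project either to one point or to three distinct collinear points of $W_1$. So the set in part 2 is a cap. Points lying over $C$ are covered within their own fibre. Points $(0,0,w_2)$ are covered by any fibre over $C^\circ$, since $P$ is full. All remaining points are covered by part 1. ∎

Fix a conic ($q$ odd) or a hyperoval ($q$ even) $\mathcal O\subset\mathbb F^2$, taking an external line as the line at infinity. Every other point of the projective plane lies on at least $(q-1)/2$ secants. So $(\mathcal O,\mathcal O)$ is robust. The pair stays robust if five points are removed from its second member.

**Lemma 6.** *Every space of positive even dimension contains a standard cap $C$ such that $(C,C)$ is robust.*

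*Proof.* Start with $\mathcal O$. Inductively apply Lemma 5 with base $(\mathcal O,\mathcal O)$ and the previous cap as $P$. Outside points not treated by part 1 lie on $\Omega(q)$ secants of a single fibre, because $(P,P)$ is robust. ∎

**Lemma 7.** *Let $\dim H=r\ge1$ and $\dim\Xi=r+2$. There is a robust pair $(C,C^\circ)$ in $H\oplus\Xi$, with $|C|\sim q^{r+1}$, such that for every $h\in H$ the set $\{h\}\times\Xi$ contains $\Omega(q)$ points of $C\setminus C^\circ$.*

*Proof.* Put $s=\lceil r/2\rceil$. Write $H\oplus\Xi=W_1\oplus W_2$ with $W_1\subseteq\Xi$, $H\subseteq W_2$ and $\dim W_2=2s$. Apply Lemma 5 to caps in $W_1$ and $W_2$ supplied by Lemma 6. As in the proof of Lemma 6, with probability $1-o(1)$ we get a standard cap $C$ with $(C,C)$ robust.

The set $(h+\Xi)\cap W_2$ has density $q^{-r}$ in $W_2$. By (1), each of the $\sim q^{r+1-s}$ fibres meets $h+\Xi$ with probability $\Omega(q^{s-r})$, independently. So we can choose $C$ to have $\Omega(q)$ points in every $h+\Xi$.

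Now put each point of $C$ into $C^\circ$ independently with probability $1/2$. The secants through an outside point have disjoint pairs of endpoints. Chernoff's inequality therefore gives both required properties. ∎

## 6. Two lemmas on quadratic forms

Fix a set $Z\subset\mathcal O$ of five points with distinct first coordinates. For $x\in\mathbb F^2$, write $x_1$ for its first coordinate. Let $I$ be a set with $|I|\ge10$, and let $K=\mathbb F_{q^k}$ with $k\ge3$ odd. A quadratic form is *anisotropic* if it vanishes only at 0.

A quadratic equation is typically solvable about half the time. The next lemma guarantees solvability for strictly more than half of five choices.

**Lemma 8.** *There are anisotropic binary quadratic forms $Q_x(\xi,u)$ over $K$, for $x\in\mathbb F^2$, and constants $c_{z,i}\in K^*$, for $z\in Z$ and $i\in I$, with the following property.*

*Let $\alpha,\beta\in\mathbb F^*$, $w\in\mathbb F^2$, $U,V\in K$ and $(\xi_i)\in K^I$. Put $x(z)=(w-\beta z)/\alpha$. Then, for all but at most two $z\in Z$, there is $i\in I$ such that the system*
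$$\alpha u+\beta v=U,\qquad\alpha Q_{x(z)}(\xi_i,u)+\beta c_{z,i}v^2=V\tag{2}$$
*has a solution $u,v\in K$.*

*Proof.* Identify ten elements of $I$ with the two-element subsets of $Z$. For the other $i$, put $c_{z,i}=1$.

*Odd $q$.* Fix $\theta\in K\setminus\mathbb F$ and a nonsquare $\nu\in K$. Choose $\gamma_x\in\{1,\nu\}$ so that $\gamma_x(x_1+\theta)$ is a nonsquare.

For $i=\{z,\tilde z\}$, choose $\theta_i\in\mathbb F$ so that $(z_1+\theta_i)/(\tilde z_1+\theta_i)$ is a nonsquare in $\mathbb F$, and hence in $K$. There are $(q-1)/2$ choices, so we can also require that $-\theta_i$ is not a first coordinate of a point of $Z$. Put
$$Q_x(\xi,u)=\frac{u^2}{x_1+\theta}-\gamma_x\xi^2,\qquad c_{z,i}=\frac1{z_1+\theta_i}.$$
Each $Q_x$ is anisotropic.

Set $a=\alpha(x(z)_1+\theta)$ and $b=\beta(z_1+\theta_i)$. Their sum $L=w_1+\alpha\theta+\beta\theta_i$ is nonzero and does not depend on $z$. With $s=\alpha u$ and $s'=\beta v$, the system (2) reads
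$$s+s'=U,\qquad \frac{s^2}a+\frac{s'^2}b=V+\alpha\gamma_{x(z)}\xi_i^2 .$$
We have the identity
$$\frac{s^2}a+\frac{s'^2}b=\frac{(s+s')^2}L+\frac{(bs-as')^2}{abL},$$
and the linear forms $s+s'$ and $bs-as'$ are independent. So (2) is solvable exactly when
$$ab\,\big[L(V+\alpha\gamma_{x(z)}\xi_i^2)-U^2\big]$$
is a square, possibly zero.

Among any three points of $Z$, two points $z,\tilde z$ have $\gamma_{x(z)}=\gamma_{x(\tilde z)}$. Take $i=\{z,\tilde z\}$. For these two points the brackets are equal, the values of $a$ have the same quadratic character, and the values of $b$ have opposite characters. So (2) is solvable for at least one of them.

*Even $q$.* Let $\mathrm{Tr}$ be the trace from $K$ to $\mathbb F_2$. Choose $\nu\in K$ with $\mathrm{Tr}\,\nu=1$, and $\omega\in K^*$ with $\mathrm{Tr}_{K/\mathbb F}\,\omega=0$. Then $\mathrm{Tr}$ vanishes on $\omega\mathbb F$. For $i=\{z,\tilde z\}$, choose $\theta_i\in K$ with $\mathrm{Tr}(\theta_i\omega(z_1+\tilde z_1))=1$. Necessarily $\theta_i\notin\mathbb F$. Put
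$$Q_x(\xi,u)=u^2+u\xi+(\nu+\omega x_1)\xi^2,\qquad c_{z,i}=\theta_i.$$
Each $Q_x$ is anisotropic, since $\mathrm{Tr}(\nu+\omega x_1)=1$.

Eliminating $v$ and putting $s=\alpha u$ turns (2) into
$$\kappa s^2+\xi_is=V_i+\beta\omega z_1\xi_i^2.$$
Here $\kappa=1/\alpha+\theta_i/\beta\ne0$ and $V_i=V+\theta_iU^2/\beta+(\alpha\nu+\omega w_1)\xi_i^2$ do not depend on $z$. If $\xi_i=0$, the equation is solvable. Otherwise it is solvable exactly when
$$0=\mathrm{Tr}(\kappa V_i/\xi_i^2+\kappa\beta\omega z_1)=\mathrm{Tr}(\kappa V_i/\xi_i^2)+\mathrm{Tr}(\theta_i\omega z_1).$$
For $i=\{z,\tilde z\}$, this holds for one of $z,\tilde z$. So at most one point of $Z$ fails. ∎

**Lemma 9.** *Let $Q$ be one of the forms $Q_x$ constructed above, and let $\Xi$ be a nonzero $\mathbb F$-subspace of $K$. Let $K'$ be an extension of $\mathbb F$ of odd degree, and let $c\in K'^*$. For large $q$, the graph of*
$$\phi:\Xi\times K\times K'\to K\times K',\qquad\phi(\xi,u,u')=(Q(\xi,u),\,cu'^2),$$
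*is an affinely complete cap over $\mathbb F$.*

*Proof.* Since $\phi$ is quadratic, for $\sigma\in\mathbb F$ we have
$$\sigma\phi(y+(1-\sigma)\delta)+(1-\sigma)\phi(y-\sigma\delta)=\phi(y)+\sigma(1-\sigma)\phi(\delta).$$
As $\phi(\delta)\ne0$ for $\delta\neq0$, the graph is a cap. For completeness, it suffices to write every $(D,D')\in K\times K'$ as $\sigma(1-\sigma)\phi(\delta)$ with $\sigma\ne0,1$.

For odd $q\ge5$, the product $\sigma(1-\sigma)$ takes both quadratic characters, because $(1-\sigma)/\sigma$ takes every value other than $0$ and $-1$. Nonsquares of $\mathbb F$ remain nonsquares in $K'$. Hence, in any characteristic, we can choose $\sigma$ so that $D'/(c\,\sigma(1-\sigma))$ is a square in $K'$.

It remains to show that $Q(\Xi\times K)=K$. For even $q$, use $Q(0,u)=u^2$. For odd $q$, fix $\xi_0\in\Xi\setminus0$ and put $\xi=s\xi_0$ with $s\in\mathbb F$. Representing a given nonzero value then amounts to making $a+bs^2$ a square in $K$, for certain $a,b\in K^*$.

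The norm of $a+bs^2$ to $\mathbb F$ is a nonzero constant times $h(s^2)^{k/\deg h}$, where $h$ is the minimal polynomial of $-a/b$ over $\mathbb F$. The polynomial $h(s^2)$ is squarefree and the exponent is odd. Weil's bound [9, Theorem 5.41] gives $|\sum_s\chi(g(s))|\le(\deg g-1)\sqrt q$ for the quadratic character $\chi$, whenever $g$ is not a constant times a square. So for large $q$ the norm is a nonzero square for some $s$. For that $s$, the element $a+bs^2$ is a square in $K$. ∎

## 7. Proof of Theorem A

For $d\in\{0,2,5,7\}$, fix a splitting $(X_0,Y_0)$ of $\mathbb F^d$ with $|X_0|=|Y_0|=\gamma q^{d/2}$. For even $d$ we use complementary subspaces, so $\gamma=1$. For odd $d$ we use the cones of Section 4, so $\gamma\ll1$.

Put $e=d+4$, take odd integers $k,k'\ge e$, and let
$$n=d+4+2e+2k+2k'.\tag{3}$$

**Proposition 10.** *If $d$ is odd, assume that standard caps exist in every odd dimension at least 45. Then, for $10\le m\le\sqrt q$, there is a splitting $(A,B)$ of $\mathbb F^n$ in which $A$ and $B$ are full caps, each of size $\sim(5m\gamma+1)q^{n/2}$.*

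*Proof.* Let $|I|=m$, $K=\mathbb F_{q^k}$ and $K'=\mathbb F_{q^{k'}}$. Lemma 8 gives $Q_x,c_{z,i}$ over $K$ and $Q'_x,c'_{z,i}$ over $K'$. Choose $e$-dimensional $\mathbb F$-subspaces $\Xi\subseteq K$ and $\Xi'\subseteq K'$, and identify $\mathbb F^n$ with
$$W=\mathbb F^d\oplus\mathbb F^2\oplus\mathbb F^2\oplus\Xi\oplus\Xi'\oplus K^2\oplus K'^2 .$$

Apply Lemma 7 to $(\mathbb F^d\oplus\mathbb F^2)\oplus\Xi'$, obtaining $(C,C^\circ)$. For each $(a,x)\in\mathbb F^d\oplus\mathbb F^2$, choose $m$ distinct elements $\eta'(a,x,i')\in\Xi'$, indexed by $i'\in I$, such that
$$(a,x,\eta'(a,x,i'))\in C\setminus C^\circ.$$
Define $\eta(b,y,i)\in\Xi$ in the same way, using Lemma 7 for $(\mathbb F^d\oplus\mathbb F^2)\oplus\Xi$.

Let $A^*$ and $B^*$ consist, respectively, of all points
$$\big(a,\ x,\ z',\ \xi,\ \eta'(a,x,i'),\ (u,\,Q_x(\xi,u)),\ (u',\,c'_{z',i'}u'^2)\big),$$
$$\big(b,\ z,\ y,\ \eta(b,y,i),\ \xi',\ (v,\,c_{z,i}v^2),\ (v',\,Q'_y(\xi',v'))\big).$$
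Here $a\in X_0$, $b\in Y_0$, $x,y\in\mathbb F^2$, $z,z'\in Z$, $i,i'\in I$, $\xi\in\Xi$, $\xi'\in\Xi'$, $u,v\in K$ and $u',v'\in K'$. Each set has size
$$5m\,|X_0|\,q^{2+e+k+k'}=5m\gamma q^{n/2}.$$

**The pair $(A^*,B^*)$ is a splitting.** Fix $\alpha,\beta\in\mathbb F^*$ and a target
$$(w_0,w_1,w_2,w_3,w_4,(U,V),(U',V'))\in W.$$
Choose $a\in X_0$ and $b\in Y_0$ with $\alpha a+\beta b=w_0$. For any $z,z',i,i'$, the next four components are matched by taking
$$x(z)=\frac{w_1-\beta z}\alpha,\qquad y(z')=\frac{w_2-\alpha z'}\beta,$$
$$\xi=\frac{w_3-\beta\,\eta(b,y(z'),i)}\alpha,\qquad\xi'=\frac{w_4-\alpha\,\eta'(a,x(z),i')}\beta .$$
The key point is that $\xi$ depends only on $(z',i)$, and $\xi'$ depends only on $(z,i')$.

Matching $(U,V)$ is the system (2), which does not involve $i'$. Apply Lemma 8 for each fixed $z'$. It shows that at most 10 pairs $(z,z')$ admit no $i$ for which this system is solvable.

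Symmetrically, matching $(U',V')$ does not involve $i$, and at most 10 pairs $(z,z')$ admit no suitable $i'$. There are 25 pairs, so some pair admits both a suitable $i$ and a suitable $i'$. The target therefore lies in $\alpha A^*+\beta B^*$.

**Extending $A^*$ to a full cap.** Put $W_1=\mathbb F^d\oplus\mathbb F^2\oplus\Xi'$, formed from the first, second and fifth summands of $W$. Put $W_2=\Xi\oplus K^2\oplus K'^2$. The dimensions of $W_2$ and $W_1\oplus W_2$ have the parity of $d$ and are at least $5e$, which is at least 45 when $d$ is odd. So both spaces contain standard caps, by Lemma 6 or by hypothesis.

Fix $z'\in Z$, and view the part of $A^*$ with third component $z'$ as a subset of $W_1\oplus W_2$. It projects into $C\setminus C^\circ$. Each of its nonempty fibres is an affinely complete cap, by Lemma 9. Put standard caps over the remaining points of $C\setminus C^\circ$, and apply Lemma 5. This extends the part to a full cap $A_{z'}\subset W_1\oplus W_2$, adding at most $(1+o(1))q^{(n-2)/2}$ points.

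Apply Lemma 5 again, with the robust pair $(\mathcal O,\mathcal O\setminus Z)$ in the third summand as base. Use $A_{z'}$ as the fibre over $z'\in Z$, and random images of a standard cap over $\mathcal O\setminus Z$. The result is a full cap $A\supseteq A^*$ with
$$|A|=|A^*|+(1+o(1))q^{n/2}.$$
The symmetric construction gives $B\supseteq B^*$. Enlarging the two sets preserves the splitting property. ∎

For such a splitting, put
$$S=(\{0\}\times A)\cup(\{1\}\times B)\subset\mathbb F^{n+1}.$$
A line through two points of one part misses the other part, so $S$ is a cap.

Write a point of $PG(n+1,q)$ as $(\alpha+\beta,\beta,w)$. If $\alpha\beta\ne0$, the splitting expresses it as $\alpha(1,0,a)+\beta(1,1,b)$ with $a\in A$ and $b\in B$. If $\beta=0$ or $\alpha=0$, it lies in the projective closure of $\{0\}\times W$ or of $\{1\}\times W$. It is then in $S$ or on a secant, because $A$ and $B$ are full. Hence, with $N=n+1$, the set $S$ is a full cap in $\mathbb F^N$, and
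$$|S|\sim(10m\gamma+2)\,q^{(N-1)/2}.\tag{4}$$

As $k$ and $k'$ vary, (3) gives the following dimensions.

| $d$ | least $k,k'$ | values of $N$ |
|---|---|---|
| 0 | 5 | $33,37,41,\dots$ |
| 2 | 7 | $47,51,55,\dots$ |
| 5 | 9 | $64,68,72,\dots$ |
| 7 | 11 | $78,82,86,\dots$ |

The first two rows need no hypothesis, have $\gamma=1$, and contain every odd $N\ge45$. Taking $m=10$ in (4) gives
$$t_2(N,q)\le(102+o(1))\,q^{(N-1)/2}$$
for these $N$. Taking $m=\lfloor\sqrt q/10\rfloor$ instead gives full caps of size $\sim q^{N/2}$. Thus standard caps exist in every odd dimension at least 45.

The hypothesis of Proposition 10 therefore holds for the last two rows, which contain every even $N\ge76$. Taking $m=10$ gives
$$t_2(N,q)\le(100\gamma+2+o(1))\,q^{(N-1)/2},$$
where $\gamma$ is bounded by an absolute constant. This proves Theorem A. ∎

## References

1. D. Bartoli, S. Marcugini, F. Pambianco, *A probabilistic construction of small complete caps in projective spaces*, arXiv:1406.5060.
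2. D. Bartoli, M. Giulietti, G. Marino, O. Polverino, *Maximum scattered linear sets and complete caps in Galois spaces*, Combinatorica 38 (2018), 255–278.
3. A. Cossidente, B. Csajbók, G. Marino, F. Pavese, *Small complete caps in PG(4n+1,q)*, arXiv:2105.14939.
4. A. A. Davydov, M. Giulietti, S. Marcugini, F. Pambianco, *Linear nonbinary covering codes and saturating sets in projective spaces*, arXiv:0904.3835.
5. A. A. Davydov, S. Marcugini, F. Pambianco, *Further results on covering codes with radius R and codimension tR+1*, arXiv:2310.02715.
6. L. Denaux, *Constructing saturating sets in projective spaces using subgeometries*, arXiv:2008.13459.
7. M. Giulietti, *Small complete caps in Galois affine spaces*, J. Algebraic Combin. 25 (2007).
8. J. H. Kim, V. H. Vu, *Small complete arcs in projective planes*, Combinatorica 23 (2003).
9. R. Lidl, H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
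10. F. Pambianco, L. Storme, *Small complete caps in spaces of even characteristic*, J. Combin. Theory Ser. A 75 (1996).
11. I. Z. Ruzsa, *A small maximal Sidon set*, Ramanujan J. 2 (1998).
12. J. Schillewaert, J. Verstraëte, *Maximal independent sets in set systems*, arXiv:2611.20167.
13. B. Segre, *On complete caps and ovaloids in three-dimensional Galois spaces of characteristic two*, Acta Arith. 5 (1959), 315–332.
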